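# Percolation fixes the strong-disorder phase boundary of a two-dimensional many-body localized system coupled to a heat bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analytically study two species of hardcore bosons on the square lattice, of which one feels a random potential and the other forms a bath. Quantum circuit simulations have mapped the phase diagram of this mixture at moderate disorder, but become unreliable at strong disorder. We prove that in the strong-disorder limit the description by local integrals of motion (l-bits) ends at the bath fraction $f_c^*=1-(1-p_c)/\nu$, where $\nu$ is the total filling and $p_c$ is the site percolation threshold. At half filling, $f_c^*\approx0.1855$. The smallest achievable fraction of short-lived l-bits of range $\xi$ is exponentially small in $\xi$ below $f_c^*$ and at least an inverse power of $\xi$ above it, uniformly in the system size. We also show that hardcore bosons on a supercritical percolation cluster are not fully many-body localized, however close the cluster is to the threshold.

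## I. Introduction

A many-body localized (MBL) system is characterized by a complete set of local integrals of motion, or l-bits [1,2]. In one dimension these have been constructed under an assumption on level statistics, and recently without that assumption for certain chains with weak links [3,4]. In two dimensions, rare regions are expected to destroy localization eventually [5,6], although strong disorder provably slows the dynamics [7]. The natural questions there are how long l-bits of a given range can live, and whether this time diverges with the disorder strength.

These questions become more delicate when some particles do not feel the disorder. Rubio-Abadal et al. [8] realized such a system with "dirty" and "clean" bosons in an optical lattice. Li, Chan and Wahl [9] approximately diagonalized a hardcore version of it with shallow quantum circuits. They obtained a phase diagram in terms of the disorder strength $\Delta$ and the clean fraction $f_c$. They expected the boundary to flatten at large $\Delta$, but their ansatz fails beyond about $30$ times the hopping amplitude, and the height of the asymptote remained unknown.

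Nandkishore [10] argued that strongly coupled localized particles can localize a bath by cutting its lattice into finite pieces. A similar mechanism operates in lattice gauge theories [11]. This argument gives only a sufficient condition, because interference could localize the bath even when its lattice is connected. Indeed, Ref. [10] suggests that a bath of free or weakly interacting fermions localizes before the lattice falls apart.

Here we prove that for the model of Ref. [9] the percolation condition is also necessary. This determines the strong-disorder boundary exactly. The lower bounds hold for all number-conserving unitaries whose l-bits have exponential tails, so they do not depend on a circuit architecture. We make no assumption about level statistics or thermalization.

The proof uses the particle-hole symmetry that the bath acquires when the dirty bosons are frozen. Earlier arguments based on this symmetry allow an MBL spin glass that breaks it spontaneously [12,13], and we exclude that possibility as well. The idea that disorder forces unpaired spins, or "orphans", appears in work on disordered Lieb-Schultz-Mattis constraints [14]; see also Ref. [15]. We show that the percolating bath has many orphans, whereas a bath with localized charges can have essentially only one.

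## II. Model and analytical approach

We consider a periodic $L\times L$ lattice with $L$ even and on-site states $|0\rangle,|c\rangle,|d\rangle$. The Hamiltonian of Ref. [9] is $H=H_c+H_d+H_\delta$, with

$$
H_\mu=-J\sum_{\langle i,j\rangle}\big(a^\dagger_{i,\mu}a_{j,\mu}+\text{h.c.}\big),\qquad H_\delta=\sum_i\delta_i\,n_{i,d}. \tag{1}
$$

Here $\mu\in\{c,d\}$, $a_{i,\mu}=|0\rangle\langle\mu|_i$ and $n_{i,\mu}=a^\dagger_{i,\mu}a_{i,\mu}$. The $\delta_i$ are independent centered Gaussians of width $\Delta$. We set $J=1$.

Distances are taken in the maximum norm. We write $B_k(i)$ for the square of radius $k$ around $i$, and $B_k=B_k(0)$. The letters $C$ and $\kappa$ denote positive constants that depend only on the fillings and may change from line to line.

We use the infinite-temperature ensemble with total filling $0<\nu<1$ and clean fraction $0<f_c<1$. Each site is independently dirty, clean or empty, with probabilities $\nu(1-f_c)$, $\nu f_c$ and $1-\nu$. A site without a dirty boson is called *open*. The set $\omega$ of open sites is the *background*. It is distributed as site percolation with

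$$
p=1-\nu(1-f_c). \tag{2}
$$

Let $\Pi_\omega$ project onto this background, and let $\rho_\omega$ be the ensemble conditioned on it.

### A. Cost function

An operator $q=q^\dagger$ with $\|q\|\le1$ has *range* $\xi\ge1$ around $i$ if, for every integer $k\ge0$, it lies within operator-norm distance $e^{1-k/\xi}$ of an operator supported on $B_k(i)$. If $O$ is supported at distance $k$ from $i$, then

$$
\|[q,O]\|\le2e^{2-k/\xi}\|O\|. \tag{3}
$$

Let $\mathcal U_\xi$ be the set of unitaries $U$ that conserve both particle numbers and whose l-bits $\tau_{i,\mu}=Un_{i,\mu}U^\dagger$ have range $\xi$ around $i$. This set contains every number-conserving circuit with causal cones of radius at most $\xi$.

We resolve the cost function of Ref. [9] by site and by background:

$$
\Gamma_i(U,\omega)^2=\sum_\mu\|[H,\tau_{i,\mu}]\|_\omega^2,\qquad \|O\|_\omega^2=\operatorname{Tr}(\rho_\omega O^\dagger O). \tag{4}
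$$

Given a tolerance $\eta$, we call the l-bits at $i$ *short-lived* if $\Gamma_i>\eta$. Their smallest achievable fraction is

$$
F(\xi,\eta)=\mathbb E_\delta\,\inf_{U\in\mathcal U_\xi}\frac1{L^2}\sum_i\mathbb P_\omega\big[\Gamma_i(U,\omega)>\eta\big]. \tag{5}
$$

Rare clean regions occur at every $f_c>0$, so some short-lived l-bits have to be tolerated. We distinguish the two regimes by how fast $F$ decreases with $\xi$.

### B. Frozen limit

At $\Delta=\infty$ the dirty bosons do not move. The bath then evolves under $H_\omega$, the restriction of $H_c$ to the background $\omega$.

A *charge decomposition* of range $\xi$ is a family of bath operators $q_i$, each of range $\xi$ around the lattice site $i$, whose sum is the clean particle number up to an additive constant. The l-bits of a number-conserving unitary are an example. In general, the $q_i$ need not commute or form a complete set.

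We use the following standard facts about site percolation on the square lattice [16,17].

- For $p<p_c$, the origin is connected to distance $k$ with probability at most $Ce^{-\kappa k}$.
- For $p>p_c$, the origin lies in an infinite cluster with probability $\theta>0$. A rectangle of $\ell\times(4\ell+1)$ sites has a lengthwise open crossing with probability at least $1-Ce^{-\kappa\ell}$.
- Increasing events are positively correlated (the Harris inequality).

## III. Results

We first state the phase boundary and then describe the obstruction behind it. We then treat charge-density-wave backgrounds and compare with earlier data.

### A. Strong-disorder phase boundary

By Eq. (2), the open sites percolate when $f_c$ exceeds

$$
f_c^*=1-\frac{1-p_c}{\nu}. \tag{6}
$$

The published value $p_c\approx0.592746$ [18] gives $f_c^*\approx0.18549$ at $\nu=1/2$.

**Theorem 1 (frozen limit).**

(a) If $f_c<f_c^*$, then with probability tending to one as $L\to\infty$, $H_\omega$ is diagonalized by a number-conserving unitary whose l-bits have range $C\ln L$.

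(b) If $f_c>f_c^*$, then with probability at least $1-Ce^{-\kappa L^{1/5}}$, every charge decomposition with $[H_\omega,q_i]=0$ for all $i$ has range

$$
\xi\ge\kappa\,\frac{L^{1/5}}{\ln L}. \tag{7}
$$

Part (b) also excludes definitions of MBL that tolerate rare extended l-bits [4]. Suppose that the tails of the $q_i$ are bounded by $C_ie^{-k/\xi_1}$, with $\xi_1$ fixed and $\mathbb P(\ln C_i>x)\le Cx^{-m}$ for some $m>10$. Then $q_i$ has range of order $\max(1,\ln C_i)$. A union bound makes all these ranges smaller than $L^a$ with high probability, for any $a\in(2/m,1/5)$. This contradicts Eq. (7).

The next theorem concerns the full Hamiltonian (1) at finite disorder and holds uniformly in the system size.

**Theorem 2 (finite disorder).** Let $\xi$ be sufficiently large, depending on $\nu$ and $f_c$, and put $\eta=e^{-\xi^{23}}$. For all $\Delta\ge\eta^{-3}$ and all even $L\ge\xi^{12}$,

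$$
\begin{aligned}
F(\xi,\eta)&\le Ce^{-\kappa\xi} &&\text{if } f_c<f_c^*,\\
F(\xi,\eta)&\ge \kappa\,(\xi\ln\xi)^{-10} &&\text{if } f_c>f_c^*.
\end{aligned}\tag{8}
$$

More generally, for $f_c<f_c^*$, any $\eta>0$ and any $\Delta\ge2$,

$$
F(\xi,\eta)\le Ce^{-\kappa\xi}+C\,\frac{\xi^2\ln\Delta}{\eta\,\Delta}. \tag{9}
$$

Below $f_c^*$, increasing the disorder therefore drives the cost to zero for all but an exponentially small fraction of the l-bits. Above $f_c^*$, a power-law fraction keeps a nonzero cost that no increase of the disorder can remove. This is the sense in which Eq. (6) is the strong-disorder boundary.

### B. Obstruction to localized charges

Both lower bounds follow from one local statement.

**Proposition.** Let $p_c<p<1$. There is an integer $M$ such that the following holds for every sufficiently large even $\ell$, with $\lambda=M\ell^5$. There is an event $\mathcal E$, determined by $\omega\cap B_{4\lambda}$ and of probability at least $1-Ce^{-\kappa\ell}$, with this property.

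Let $V\supset B_{4\lambda}$ be a square or torus of side at least $10\lambda$, containing $n$ sites. Let $H_V$ be the clean hopping Hamiltonian on $\omega\cap V$. On $\mathcal E$, every charge decomposition of this system with range $\xi\le\ell/(400\ln n)$ satisfies

$$
\max_{i\in B_{3\lambda}}\|[H_V,q_i]\|>n^{-300\lambda^2}. \tag{10}
$$

The proof, given in Appendices A–D, has three steps.

1. The bath is a spin-$1/2$ XY model. A cluster with an odd number of sites has a ground state with total in-plane moment at least one. Changing a single site changes the parity of a large cluster, so large odd clusters have positive probability. A correlation inequality turns this into a lower bound on the moment of many separate patches.
2. Localized charges prevent a distant boundary from producing this moment. A Ward identity then shows that it must come from spins with very slow imaginary-time dynamics. These are the orphans.
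3. In a connected region with its exterior spins fixed, only two states have very low energy. Together with positivity of the ground state, this leaves room for essentially one orphan with its own conserved charge, contradicting the first two steps.

To obtain Theorem 1(b), take $V$ to be the whole lattice and $\ell$ the largest even integer with $10M\ell^5\le L$. The remaining statements are proved in Appendices E and F.

### C. Charge-density-wave backgrounds

The experiment [8] and the time evolutions of Ref. [9] start with every second column empty. Each site of the other columns is dirty with probability $1-f_c$. We take these occupations to be independent.

**Corollary.** For charge-density-wave backgrounds, the conclusion of Theorem 1(b) holds for every $0<f_c<1$.

The reason is that any positive clean fraction links the empty columns into a two-dimensional network. The proof is at the end of Appendix C. Thus, at the same total filling $\nu=1/2$, the threshold is $2p_c-1$ for uniformly sampled configurations and zero for the charge density wave.

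### D. Comparison with simulations and experiment

At $\Delta=28J$, Ref. [9] found critical fractions of $0.17$ for $L=6$ and $0.20$ for $L=10$. The experiment retained a dirty imbalance with $20$ clean atoms out of about $124$, and lost it with $40$ [8]. Both pairs of values enclose $f_c^*$. We do not regard this as a test of Eq. (6), since our estimates require far larger disorder and use the hardcore constraint.

The transition occurs in the bath. The dirty l-bits constructed in Appendix E satisfy $\mathbb E_\delta\|[H,\tau_{i,d}]\|\le C\ln\Delta/\Delta$ at every $f_c$.

Our lower bounds concern full MBL. The background is typical, but the range is defined in operator norm, so the l-bits must be local on all states of the bath. We do not prove thermalization above $f_c^*$, and we do not exclude a mobility edge or a critical glass. Below $f_c^*$, we make no claim about infinite times at finite $\Delta$.

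## IV. Conclusions

We determined the strong-disorder boundary of the l-bit description of the clean-dirty hardcore mixture. It coincides with the percolation threshold of the sites left free by the dirty bosons, which gives $f_c^*=2p_c-1$ at half filling. Interference does not extend full localization of the bath beyond this threshold.

The exponents in Eqs. (7) and (8) have not been optimized. The point $f_c=f_c^*$, the nature of transport above it, and the effect of finite on-site repulsion remain open.

## Appendix A: Ground states of a cluster

Let $G$ be a connected graph of degree at most four, with $2\le|G|\le n$ and $n\ge288$. Let $H_G$ be its clean hopping Hamiltonian and $N$ its particle number.

The operators $X=i(a-a^\dagger)$, $Y=2a^\dagger a-1$ and $Z=a+a^\dagger$ obey the Pauli algebra. We use the basis $|s\rangle$, $s\in\{\pm1\}^G$, in which they are the standard Pauli matrices. For a bond $b=\{x,y\}$, write $X_b=X_xX_y$ and $Z_b=Z_xZ_y$. Then

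$$
H_G=-\tfrac12\sum_b(Z_b+X_b),\qquad i[N,X_x]=Z_x,\qquad i[N,Z_x]=-X_x. \tag{A1}
$$

The off-diagonal elements of $H_G$ are nonpositive and connect all configurations with the same parity $\prod_xs_x$. By the Perron-Frobenius theorem, each parity sector has a unique normalized lowest vector with positive entries. Call it $\Omega$ for parity $+1$ and $\tilde\Omega$ for parity $-1$.

The vector $\Omega$ is a ground state. Indeed, if $\psi$ is a ground state with nonnegative entries, then $\psi+(\prod_xX_x)\psi$ is a ground state with $\prod_xX_x=1$. A quarter rotation generated by $N$ turns it into one with $\prod_xZ_x=1$.

Let $\hat H\ge0$ be $H_G$ minus its ground energy. For $T>0$, define the autocorrelation

$$
A_x=\langle\Omega|Z_xe^{-T\hat H}Z_x|\Omega\rangle .
$$

**Lemma 1.** If $|G|$ is odd, then $\sum_x\langle\Omega|Z_x|\Omega\rangle\ge1$. For every $G$,

$$
\langle\Omega|X_xe^{-T\hat H}X_y|\Omega\rangle\le\tfrac12(A_x+A_y). \tag{A2}
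$$

*Proof.* We use the pairing states that underlie the loop representation [19,20]. Let $|\phi\rangle=|{+}{+}\rangle+|{-}{-}\rangle$. For a partition $\pi$ of $G$ into pairs, with one unpaired site if $|G|$ is odd, let $|\pi\rangle$ carry $|\phi\rangle$ on each pair and $|+\rangle$ on the unpaired site.

We have $1+Z_b+X_b=\mathrm{SWAP}_b+|\phi\rangle\langle\phi|_b$. Each term on the right maps a pairing state to a positive multiple of a pairing state. Applying $e^{-tH_G}$ and letting $t\to\infty$ shows that $\Omega$ is a nonnegative combination of pairing states.

For odd $|G|$, the overlay of two pairings consists of loops and one path joining the unpaired sites. The path may be a single site. The overlap $\langle\pi|\pi'\rangle$ counts the configurations that are constant on each loop and equal to $+1$ on the path. Hence $\langle\pi|\sum_xZ_x|\pi'\rangle$ equals $\langle\pi|\pi'\rangle$ times the number of sites on the path. This proves the first claim.

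Since $(Y\otimes1+1\otimes Y)|\phi\rangle=0$, the vector $\Omega$ has components only with $|N-|G|/2|\le1/2$. Operators that change $N$ by two therefore have zero expectation. Thus $A_x$ is unchanged if both factors $Z_x$ are replaced by $X_x$, and Cauchy-Schwarz gives Eq. (A2). ∎

For a nonempty connected set $K\subset G$, let $P_K$ project onto the vectors $f\Omega+\tilde f\tilde\Omega$, where $f$ and $\tilde f$ are functions of the spins outside $K$.

**Lemma 2.** $\hat H\ge n^{-3|K|}(1-P_K)$.

*Proof.* Let $s^b$ be $s$ with both spins of $b$ flipped. For any function $f$, the eigenvalue equation gives

$$
\langle f\Omega|\hat H|f\Omega\rangle=\tfrac14\sum_{s,b}\Omega(s)\Omega(s^b)\,|f(s)-f(s^b)|^2. \tag{A3}
$$

Since there are at most $2n$ bonds, it also gives $\Omega(s^b)\le6n\,\Omega(s)$.

Put $k=|K|$ and fix the spins outside $K$. At most $2^k$ configurations of parity $+1$ remain. Any two are connected by flipping at most $k$ distinct bonds of a spanning tree of $K$. Hence $\Omega$ varies by at most a factor $(6n)^k$ in this class.

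Choose a reference configuration $s_0$ in the class and apply Cauchy-Schwarz along these paths. The sum of $\Omega(s)^2|f(s)-f(s_0)|^2$ over the class is then at most $4k\,2^k(6n)^{2k}\le n^{3k}$ times the contribution of the class to Eq. (A3). Summing over classes proves the claim for parity $+1$. The same argument applies to $\tilde\Omega$, whose energy is not lower. ∎

## Appendix B: Comparison inequalities and Ward identity

For a Hamiltonian $H'$, a boundary matrix $\varrho$ and $0\le t\le T$, define

$$
\langle O\,O'(t)\rangle=\frac{\operatorname{Tr}\big[\varrho\,e^{-TH'}Oe^{-tH'}O'e^{-(T-t)H'}\big]}{\operatorname{Tr}\big[\varrho\,e^{-2TH'}\big]}. \tag{B1}
$$

With $H'=H_G$, the choice $\varrho=|\Omega\rangle\langle\Omega|$ gives the ground state, and $\varrho=1$ gives the Gibbs state at inverse temperature $2T$.

For $W\subset G$, we also define the *wired* expectation $\langle\cdot\rangle_W$. Here $H'$ is $H_G$ with all terms $X_b$, $b\not\subset W$, removed, and $\varrho$ projects onto $|\Uparrow\rangle=|{+}\cdots{+}\rangle$. The spins outside $W$ then stay equal to $+1$. Up to a constant, the wired Hamiltonian acts as $H_W-\frac12\sum_{v\in W}h_vZ_v$, where $h_v$ counts the neighbors of $v$ in $G\setminus W$.

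**Lemma 3.** Let $u,v\in W$, and let $\langle\cdot\rangle$ be either the ground state or the Gibbs state. Then

$$
\langle Z_u\rangle_W\ge\langle Z_u\rangle,\qquad 0\le\langle X_uX_v(t)\rangle_W\le\langle X_uX_v(t)\rangle, \tag{B2}
$$

and

$$
\langle Z_u\rangle_W=\sum_{v\in W}\langle X_uX_v(T)\rangle_W+\sum_{v\in W}h_v\int_0^T\langle X_uX_v(t)\rangle_W\,dt. \tag{B3}
$$

The proof combines Ginibre's duplication method [21], in the form of Ref. [22], with a Ward identity of the type used in Ref. [23]. A related Simon-Lieb inequality for the quantum XY model appears in Ref. [24].

*Proof.* Take two copies of the system, the first wired and the second not. On each doubled site, set

$$
Z^\pm=Z\otimes1\pm1\otimes Z,\qquad X^\pm=1\otimes X\pm X\otimes1.
$$

In the orthonormal basis proportional to $|{+}{+}\rangle\pm|{-}{-}\rangle$ and $|{+}{-}\rangle\pm|{-}{+}\rangle$, all four operators have nonnegative entries. So do the vectors $|{+}{+}\rangle$ and $|{+}{-}\rangle$, and hence all vectors $|\Uparrow\rangle\otimes|s\rangle$.

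We have $Z_b\otimes1+1\otimes Z_b=\frac12(Z_x^+Z_y^++Z_x^-Z_y^-)$, and likewise for $X_b$. Also $1\otimes X=\frac12(X^++X^-)$. Thus the negative of the doubled Hamiltonian has nonnegative entries, as does the doubled boundary matrix.

It follows that every doubled expectation of a product of the $Z^\pm$ and $X^\pm$ is nonnegative. Inserting $Z_u^-$ gives the first inequality in Eq. (B2). Inserting $X_u^+X_v^-(t)+X_u^-X_v^+(t)$ gives the upper bound in the second. The lower bound holds because all factors in Eq. (B1) have nonnegative entries in the basis $|s\rangle$.

For Eq. (B3), work on $W$ alone with the wired Hamiltonian $H'$. The operator $\Theta=\frac i2\sum_{v\in W}Y_v$ is real and antisymmetric, and satisfies

$$
[\Theta,X_u]=Z_u,\qquad[\Theta,H']=\tfrac12\sum_vh_vX_v,\qquad \Theta|\Uparrow\rangle=-\tfrac12\sum_vX_v|\Uparrow\rangle .
$$

For $\psi=e^{-TH'}|\Uparrow\rangle$, we therefore have $\langle\psi|Z_u|\psi\rangle=-2\langle\psi|X_u\Theta|\psi\rangle$. Duhamel's formula gives

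$$
-2\Theta\psi=\sum_ve^{-TH'}X_v|\Uparrow\rangle+\sum_vh_v\int_0^Te^{-tH'}X_ve^{-(T-t)H'}|\Uparrow\rangle\,dt .
$$

Substituting and dividing by $\|\psi\|^2$ proves Eq. (B3). ∎

## Appendix C: Construction of the event $\mathcal E$

Put $r=\ell^3$. For an open site $u$, let $W_u$ be its component in $\omega\cap B_r(u)$. If $W_u$ reaches distance $r$ from $u$, define

$$
w_u=\inf_{T>0}\langle Z_u\rangle_{W_u},
$$

with the fields $h_v$ produced by the open neighbors of $W_u$. At all other sites set $w_u=0$. Then $w_u$ depends only on $\omega\cap B_{r+1}(u)$, and $w_u\ge0$ by Lemma 3.

Let $\mathcal E$ be the event that

(i) $\sum_{u\in B_\lambda}w_u>10\ell^4$, and

(ii) every rectangle of $\ell\times(4\ell+1)$ sites in $B_{4\lambda}$, in either orientation, has a lengthwise open crossing.

**Lemma 4.** For sufficiently large $M$, $\mathbb P(\mathcal E)\ge1-Ce^{-\kappa\ell}$.

*Proof.* A union bound handles (ii).

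For (i), consider percolation on an auxiliary torus of side $6r$. With probability at least $p^8\theta$, the eight sites around the origin are open and connected to distance $2r+2$. This event does not depend on the state of the origin, because paths can go around it. When it occurs, opening or closing the origin changes the size of this cluster by exactly one.

Hence, with probability at least $\kappa_0=p^8\theta\min(p,1-p)$, the torus has an odd cluster $G$ that is contained in no square $B_r(u)$. Lemmas 1 and 3 then give

$$
\sum_{u\in G}w_u\ge\sum_{u\in G}\langle\Omega|Z_u|\Omega\rangle\ge1 .
$$

Divide the torus into $36$ blocks of side $r$. By translation invariance, a given block has $\sum_uw_u\ge1/36$ with probability at least $\kappa_0/36$. This event depends only on a square of side $4r$, so it has the same probability on the original lattice.

The square $B_\lambda$ contains at least $(\lambda/4r)^2=M^2\ell^4/16$ disjoint squares of side $4r$. The corresponding events are independent. For large enough $M$, Hoeffding's inequality gives (i) with probability at least $1-e^{-\kappa\ell^4}$. ∎

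On (ii), all the crossings lie in one component $K$ of $\omega\cap B_{4\lambda}$. Indeed, crossings of parallel rectangles that differ by a unit shift are joined by a perpendicular crossing. Let $G$ be the component of $\omega\cap V$ containing $K$.

For each $x\in B_{3\lambda}$, four of the crossings form a circuit around $B_\ell(x)$ inside $B_{2\ell}(x)$. Every open path from $B_\ell(x)$ meets this circuit before leaving $B_{2\ell}(x)$. This has three consequences.

- We have $G\cap B_{3\lambda}\subset K$.
- For $x\in G\cap B_{2\lambda}$, the component $K_x$ of $x$ in $\omega\cap B_{2\ell}(x)$ contains $G\cap B_\ell(x)$.
- Every $u\in B_\lambda$ with $w_u>0$ belongs to $G$.

Note that $|K|\le81\lambda^2$ and $|K_x|\le25\ell^2$.

*Proof of the Corollary.* The distribution of $\omega$ enters the Proposition only through Lemma 4. In a charge-density-wave background, every vertical rectangle contains an open column. A horizontal rectangle is crossed unless one of its columns is entirely dirty, which has probability at most $(4\ell+1)(1-f_c)^\ell$. This gives (ii).

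For (i), place the origin in a filled column. The eight surrounding sites are open with probability $f_c^2$, and are then connected around the torus by the adjacent columns. We may therefore take $\kappa_0=f_c^2\min(f_c,1-f_c)$. Since $r$ is even, the block translations preserve the distribution. ∎

## Appendix D: Proof of the Proposition

Suppose that $\mathcal E$ occurs and that Eq. (10) fails. Set

$$
\eta_0=n^{-300\lambda^2},\qquad T=n^{81\ell^2},\qquad\epsilon=n^{-3}.
$$

Take the normalized partial trace of each $q_i$ over the components other than $G$. This gives a charge decomposition on $G$ with the same range and with $\|[H_G,q_i]\|\le\eta_0$ for $i\in B_{3\lambda}$.

### 1. Local charges

For $x\in G\cap B_{2\lambda}$ and $k\le r$, define $Q_{x,k}=\sum_{i\in B_{k/2}(x)}q_i$. It satisfies $\|Q_{x,k}\|\le n$ and $\|[H_G,Q_{x,k}]\|\le n\eta_0$.

Apply Eq. (3) to the terms of $N-Q_{x,k}$ and use Eq. (A1). This gives

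$$
\|i[Q_{x,k},X_x]-Z_x\|\le\epsilon_k,\qquad\|i[Q_{x,k},Z_x]+X_x\|\le\epsilon_k. \tag{D1}
$$

Applying Eq. (3) to the terms of $Q_{x,k}$ gives

$$
\|[Q_{x,k},O]\|\le\epsilon_k\|O\|\quad\text{for $O$ supported outside }B_k(x). \tag{D2}
$$

In both bounds we can take $\epsilon_k=C\xi^2e^{-k/4\xi}\le Cn^{1-100k/\ell}$. For large $\ell$, it follows that $\epsilon_\ell\le\epsilon$ and $\epsilon_{r-1}\le n^{-90\ell^2}$.

### 2. At most one slow spin

**Lemma 5.** If $x_1,\dots,x_m\in G\cap B_{2\lambda}$ have mutual distances greater than $\ell$, then $\sum_jA_{x_j}\le1+11m^2\epsilon\le2$.

*Proof.* Let $\mathsf E$ denote expectation in the distribution $\Omega(s)^2$. Let $\sigma$ be the spin configuration outside $K$, with marginal probability $\mathsf p(\sigma)>0$. Write $\Omega_\sigma$ and $\tilde\Omega_\sigma$ for the normalized restrictions of $\Omega$ and $\tilde\Omega$ to a given $\sigma$. These vectors form an orthonormal basis of the range of $P_K$.

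Abbreviate $Q_x=Q_{x,\ell}$. Since $\hat HQ_x\Omega=[H_G,Q_x]\Omega$, Lemma 2 gives

$$
\|(1-P_K)Q_x\Omega\|^2\le n^{243\lambda^2+2}\eta_0\le\epsilon^2. \tag{D3}
$$

Consider $O=X_yg$, where $y\in K$ and $g$ is a real function of the spins other than $s_y$, with $|g|\le1$. This operator is real and symmetric. It preserves $\sigma$ and reverses the parity. Define the real functions

$$
\beta_O(\sigma)=\langle\tilde\Omega_\sigma|O|\Omega_\sigma\rangle,\qquad 
\alpha_x(\sigma)=-\frac{2\operatorname{Im}\langle\Omega|Q_x|\tilde\Omega_\sigma\rangle}{\sqrt{\mathsf p(\sigma)}} .
$$

Then $P_KO\Omega=\sum_\sigma\sqrt{\mathsf p(\sigma)}\,\beta_O(\sigma)\tilde\Omega_\sigma$. By Eq. (D3), the expectation of the commutator factorizes for each $\sigma$, up to a small total error:

$$
\big|\langle\Omega|i[Q_x,O]|\Omega\rangle-\mathsf E[\alpha_x\beta_O]\big|\le2\epsilon. \tag{D4}
$$

Write $\beta_y=\beta_{X_y}$. Since $\Omega_\sigma$ and $\tilde\Omega_\sigma$ have nonnegative entries,

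$$
|\beta_{X_yg}|\le\beta_y. \tag{D5}
$$

Let $x\ne y$ be two of the given sites, and put $z_x=\mathsf E[s_x\mid\sigma]$. Functions of $\sigma$ are supported outside $B_\ell(x)$. Apply Eqs. (D1), (D2) and (D4) to $X_xg(\sigma)$ and to $X_yg(\sigma)$, and optimize the sign of $g$. This gives

$$
\mathsf E|z_x-\alpha_x\beta_x|\le4\epsilon,\qquad\mathsf E|\alpha_x\beta_y|\le3\epsilon. \tag{D6}
$$

Now

$$
\min(|\alpha_x\beta_x|,|\alpha_y\beta_y|)\le|\alpha_x\beta_y\,\alpha_y\beta_x|^{1/2}\le\tfrac12\big(|\alpha_x\beta_y|+|\alpha_y\beta_x|\big),
$$

so $\mathsf E\min(|z_x|,|z_y|)\le11\epsilon$. A sum of nonnegative numbers is at most its largest term plus the sum of all pairwise minima. Since $|z_x|\le1$, we obtain

$$
\sum_j\mathsf E|z_{x_j}|\le1+11\epsilon\binom m2. \tag{D7}
$$

It remains to relate $A_x$ to $z_x$. Let $g_x$ be the conditional expectation of $s_x$ given the spins outside $K_x$. Then $P_{K_x}Z_x\Omega=g_x\Omega$, and $g_x$ is supported outside $B_\ell(x)$. Lemma 2 gives

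$$
\|e^{-T\hat H/2}(1-P_{K_x})\|^2\le n^{75\ell^2}\|\hat He^{-T\hat H}\|\le n^{75\ell^2}/T\le\epsilon^2 .
$$

Therefore $A_x\le(\|g_x\Omega\|+\epsilon)^2\le\mathsf E[s_xg_x]+3\epsilon$.

Finally, apply Eqs. (D1), (D2) and (D4) to $O=X_xg_x$, and then use Eqs. (D5) and (D6):

$$
\mathsf E[s_xg_x]\le\mathsf E\big[|\alpha_x|\beta_x\big]+4\epsilon\le\mathsf E|z_x|+8\epsilon .
$$

Thus $A_x\le\mathsf E|z_x|+11\epsilon$. Together with Eq. (D7) and $m\le n$, this proves the lemma. ∎

Splitting the lattice into residue classes modulo $\ell+1$ in both coordinates gives

$$
\sum_{x\in G\cap B_{2\lambda}}A_x\le2(\ell+1)^2. \tag{D8}
$$

### 3. The contradiction

Let $u\in G\cap B_\lambda$ and $v\in G\setminus B_k(u)$. Expand the identity

$$
\operatorname{Tr}\big[Q_{u,k},\,e^{-(2T-t)H_G}Z_ue^{-tH_G}X_v\big]=0
$$

by the Leibniz rule. By Duhamel's formula and Hölder's inequality for traces, the commutators with the exponentials contribute at most $2Tn\eta_0\operatorname{Tr}e^{-2TH_G}$. Equations (D1) and (D2) then give

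$$
\langle X_uX_v(t)\rangle_{\rm Gibbs}\le2\epsilon_k+2Tn\eta_0. \tag{D9}
$$

For each $u\in B_\lambda$ with $w_u>0$, we bound $w_u$ by Eq. (B3) with $W=W_u$. We compare each term with the ground state or the Gibbs state by Eq. (B2).

- In the first sum, a term with $v\in B_\ell(u)$ is at most $(A_u+A_v)/2$, by Eq. (A2).
- Every other term of the first sum is at most $3n^{-3}$, by Eq. (D9) with $k=\ell$.
- In the second sum, $h_v\le4$ vanishes unless $v$ is at distance $r$ from $u$. By Eq. (D9) with $k=r-1$, each term is at most $8T(n^{-90\ell^2}+Tn\eta_0)\le n^{-3}$.

There are at most $n^2$ pairs $(u,v)$. Using Eq. (D8), we find

$$
\sum_{u\in B_\lambda}w_u\le2(2\ell+1)^2(\ell+1)^2+\frac4n<10\ell^4
$$

for large $\ell$. This contradicts condition (i) of $\mathcal E$. ∎

## Appendix E: Construction of l-bits below the threshold

For each possible cluster $\mathcal C$, fix a number-conserving unitary $u_{\mathcal C}$ that diagonalizes its hopping Hamiltonian. For $p<p_c$, a union bound shows that all clusters have diameter at most $C\ln L$ with probability tending to one. The product of their unitaries proves Theorem 1(a).

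For Eq. (9), call a cluster *small* if its diameter is at most $\xi/2$. Set

$$
U_0=\sum_\omega\Pi_\omega\prod_{\mathcal C\text{ small}}u_{\mathcal C},\qquad\tau^0_{i,\mu}=U_0n_{i,\mu}U_0^\dagger .
$$

Each $\tau^0_{i,\mu}$ is supported in $B_{\xi/2+1}(i)$ and commutes with $H_\delta$. The commutator $[H_c,\tau^0_{i,\mu}]$ has norm at most four. It vanishes on every background in which $i$ is dirty or belongs to a small cluster.

We remove the dirty hopping by a first-order Schrieffer-Wolff transformation [25]. For $b=\{i,j\}$, let $H_{d,b}$ be the corresponding term of $H_d$, and put

$$
\delta_b=\delta_i-\delta_j,\qquad S_b=\frac{a^\dagger_{i,d}a_{j,d}-\text{h.c.}}{\delta_b},\qquad\varepsilon_b=\min(1,|\delta_b|^{-1}).
$$

Then

$$
H_{d,b}=[S_b,H_\delta],\qquad e^{-S_b}H_\delta e^{S_b}=H_\delta-\int_0^1e^{-tS_b}H_{d,b}\,e^{tS_b}\,dt, \tag{E1}
$$

and $\|e^{tS_b}-1\|\le2\varepsilon_b$ for $|t|\le1$.

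Let $U_1$ be the product of all $e^{S_b}$, arranged in four layers of disjoint bonds. Applying Eq. (E1) layer by layer gives

$$
U_1^\dagger HU_1=H_\delta+H_c+\sum_xR_x,\qquad\|R_x\|\le C\sum_{b\subset B_5(x)}\varepsilon_b,
$$

with $R_x$ supported in $B_5(x)$.

For large $\xi$, the unitary $U=U_1U_0$ belongs to $\mathcal U_\xi$. Its l-bits satisfy

$$
[H,\tau_{i,\mu}]=U_1\Big([H_c,\tau^0_{i,\mu}]+\sum_x[R_x,\tau^0_{i,\mu}]\Big)U_1^\dagger .
$$

This differs in norm from $[H_c,\tau^0_{i,\mu}]$ by at most $C\sum_{b\subset B_\xi(i)}\varepsilon_b$. Hence $\Gamma_i$ obeys the same bound unless $i$ belongs to a large cluster, which has probability at most $Ce^{-\kappa\xi}$.

The density of $\delta_b$ is at most $C/\Delta$, so $\mathbb E_\delta\,\varepsilon_b\le C\ln\Delta/\Delta$. Markov's inequality now proves Eq. (9), and with it the upper bound in Eq. (8).

Finally, $\tau^0_{i,d}=n_{i,d}$ commutes with $H_c$ in every background. This gives the bound on the dirty l-bits quoted in Sec. III D. ∎

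## Appendix F: Lower bound at finite disorder

Let $p>p_c$, and take $\eta$, $\Delta$ and $L$ as in Theorem 2. Let $\ell$ be the smallest even integer above $10^4\xi\ln\xi$. Put $\lambda=M\ell^5$, $R=4\ell\lambda^2$ and $V=B_R$. For large $\xi$, this square fits into the lattice, and

$$
n=|V|\le C\ell^{22},\qquad400\,\xi\ln n\le\ell .
$$

For $U\in\mathcal U_\xi$, the operators $q_i=\Pi_\omega\tau_{i,c}\Pi_\omega$ form a charge decomposition of range $\xi$. Suppose that $\Gamma_i\le\eta$ for all $i\in B_{3\lambda}$. We first remove the dirty hopping and then restrict to $V$.

Since $H_\delta$ is a scalar in each background,

$$
[H_\omega,q_i]=\Pi_\omega[H,\tau_{i,c}]\Pi_\omega-\sum_b\Pi_\omega[H_{d,b},\tau_{i,c}]\Pi_\omega .
$$

By Eq. (E1) and the Jacobi identity, the term of bond $b$ equals $D_b-D_b^\dagger$, where $D_b=\Pi_\omega S_b[H_\delta,\tau_{i,c}]\Pi_\omega$. The operator $D_b$ conserves the clean particle number and so commutes with $\rho_\omega$. Consequently,

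$$
\|D_b^\dagger\|_\omega=\|D_b\|_\omega\le\frac{\Gamma_i+\|[H_c+H_d,\tau_{i,c}]\|}{|\delta_b|}\le\frac{C\xi^2}{|\delta_b|}.
$$

By Eq. (3), the same term is also bounded by $Ce^{-\operatorname{dist}(b,i)/\xi}$. Taking the geometric mean of the two bounds gives

$$
\|[H_\omega,q_i]\|_\omega\le\eta+\zeta_i,\qquad\zeta_i=C\xi\sum_b|\delta_b|^{-1/2}e^{-\operatorname{dist}(b,i)/2\xi}. \tag{F1}
$$

The variable $\zeta_i$ does not depend on $U$, and $\mathbb E_\delta\,\zeta_i\le C\xi^3\Delta^{-1/2}$. Let $\mathcal E'$ be the event that $\mathcal E$ occurs and that $\zeta_i\le\eta$ throughout $B_{3\lambda}$. Since $\Delta\ge\eta^{-3}$, Markov's inequality and a union bound give $\mathbb P(\mathcal E')\ge1/2$ for large $\xi$.

Let $\Phi$ average an operator over the sites outside $V$ in the product state $\rho_\omega$. This map contracts both $\|\cdot\|$ and $\|\cdot\|_\omega$, and it does not enlarge supports. Hence the $\Phi(q_i)$ form a charge decomposition on $\omega\cap V$ of range $\xi$.

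The eigenvalues of $\rho_\omega$ restricted to $V$ are at least $e^{-Cn}$. Therefore $\|O\|\le e^{Cn}\|O\|_\omega$ for every operator $O$ on $V$. We also have

$$
[H_V,\Phi(q_i)]=\Phi([H_\omega,q_i])-\Phi([H_\omega-H_V,q_i]).
$$

For $i\in B_{3\lambda}$, the bonds in $H_\omega-H_V$ are at distance at least $R/2$ from $i$. On $\mathcal E'$, Eqs. (3) and (F1) thus give

$$
\|[H_V,\Phi(q_i)]\|\le2\eta\,e^{Cn}+C\xi^2e^{-R/4\xi}\le2e^{-\xi^{23}+C\ell^{22}}+Cn^{1-400\lambda^2}.
$$

For large $\xi$ this is smaller than $n^{-300\lambda^2}$, which contradicts the Proposition.

Hence on $\mathcal E'$, every $U\in\mathcal U_\xi$ has $\Gamma_i>\eta$ for some $i\in B_{3\lambda}$. The event $\mathcal E'$ does not depend on $U$, and the same statement holds for each of its translates. Averaging over translations gives

$$
F(\xi,\eta)\ge\frac1{2(6\lambda+1)^2}\ge\kappa\,(\xi\ln\xi)^{-10}.
$$

This completes the proof of Theorem 2. ∎
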